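\documentclass[10pt,twoside]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathcal D}
\newcommand{\Sy}{\mathcal S}
\newcommand{\A}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\title{Finite-time blow-up for massive Dirac-Maxwell systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We prove that Dirac-Maxwell systems in dimension $3+1$ in which every field has positive mass can develop singularities in finite time. For each $k$ there is a number $N$ such that $N$ fields of arbitrary increasing masses and alternating charges blow up from suitable compactly supported, neutral initial values of class $C^k$. This holds on Minkowski space and on every globally hyperbolic spin manifold containing a conformally flat open set. The proof combines a Pauli-Villars cancellation with Carleman estimates and uses no stability or nondegeneracy property of the concentrating profile.
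\end{abstract}

{\small{\it Mathematics Subject Classification} (2020): 35B44, 35Q41, 35Q61, 53C50}

\section{Introduction}

Let $(M,g)$ be a four-dimensional globally hyperbolic spin manifold. For a real one-form $A$ on $M$, write $D^A$ for the Dirac operator of the connection $\nabla+iA$. For a spinor field $\psi$, write $j_\psi(X):=\langle X\cdot\psi,\psi\rangle$ for its current. The {\bf Dirac-Maxwell system} with masses $m_1,\ldots,m_N$ and charges $\mu_1,\ldots,\mu_N$ is
\begin{equation}\label{DM}
D^{\mu_lA}\psi^l=m_l\psi^l\quad(1\le l\le N),\qquad d^*dA=J_\psi:=\sum_{l=1}^N\mu_lj_{\psi^l}.
\end{equation}
The basic question about its Cauchy problem is whether regular initial values of arbitrary size have global solutions. The energy has no sign, and the conserved $L^2$-norms of the spinors are exactly critical for the scaling, so the conservation laws do not decide the matter.

We begin with what is known. On Minkowski space, global solutions with small initial values were obtained by Choquet-Bruhat and Christodoulou \cite{CBC} in the massless case, and by Flato, Simon and Taflin \cite{FST}, Georgiev \cite{G} and Herr, Ifrim and Spitz \cite{HIS} in the massive case. Ginoux and M\"uller \cite{GM}, whose setting we adopt, treat massless systems on conformally extendible spacetimes. Their initial values are small and have total charge zero, which forces charges of both signs to be present. For large initial values and one field, there is an almost optimal local theory \cite{DFS}, and global existence holds in dimensions $1+1$ and $2+1$ \cite{Ch,DS}.

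In dimension $3+1$, large solutions are global for related systems of positive energy, namely Yang-Mills-Higgs \cite{EM} and, according to the recent preprint \cite{OA}, one-species Vlasov-Maxwell. In the opposite direction, Dong and Zhao \cite{DZ} prove blow-up for the cubic Soler equation, which is supercritical for the charge, by a cascade of colliding beams. We know of no earlier blow-up result for \eqref{DM} with positive masses.

Our main result is that such systems can blow up. The singularity arises by concentration of the spinors in a region of diameter about $t^2$, where $|t|$ is the remaining time. The proof has three ingredients.

The first is an explicit stationary massless solution, built from spinors of the type found by Loss and Yau \cite{LY}; see \cite{AMN,ES} for their relation to the Hopf fibration. A conformal inversion makes it concentrate, just as the pseudo-conformal transformation does for a ground state of the $L^2$-critical Schr\"odinger equation. Masses destroy the conformal symmetry. Constructions of blow-up in comparable situations, such as \cite{RS,KST}, rest on detailed spectral information about the linearized operator. Here that operator is a strongly indefinite system without spherical symmetry, and we know neither its kernel nor its unstable modes.

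The other two ingredients make this information unnecessary. The second is to distribute each massless field over many massive ones, in such a way that the effects of the masses on the total current cancel to high order. The algebraic device is that of Pauli and Villars \cite{PV}, used rigorously for the Dirac vacuum in \cite{GHLS}. It requires weights of both signs, which we realize by ordinary fields of opposite charges. The third is a right inverse for the linearized operator. It loses no decay on sources that vanish to high order at the singular point, and it requires only size bounds on the coefficients. It is obtained from Carleman estimates, by treating the linearized equation as an underdetermined problem without initial conditions.

Section \ref{s:statement} contains the precise statement and a discussion of its scope. Section \ref{s:inv} records two invariances and constructs the concentrating profile. The main theorem is proved in Section \ref{s:proof}. The right inverse, which has nothing to do with spinors, is constructed in the appendix.

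\section{The notion of an alternating chain and the precise statement of the result}\label{s:statement}

We say that the system \eqref{DM} contains an {\bf alternating chain of length $N'$} if, after renumbering the fields,
\[
0<m_1<m_2<\dots<m_{N'}\qquad\text{and}\qquad \mu_{l+1}=-\mu_l\ne0\quad(1\le l<N').
\]
A {\bf conformally flat chart} at $o\in M$ is a system of coordinates $(t,x)$ centered at $o$, with $\partial_t$ future-directed, in which $g=\omega^2(-dt^2+dx^2)$ for a smooth function $\omega>0$.

Let $S$ be a smooth spacelike Cauchy hypersurface with future unit normal $\nu$. The {\bf initial values} of $(\psi,A)$ on $S$ are the restrictions of the $\psi^l$, the pull-back of $A$, and the pull-back $E$ of $dA(\nu,\cdot)$. They are called {\bf constrained} if $\dv_SE=J_\psi(\nu)$. Constrained initial values of compact support have total charge $\int_SJ_\psi(\nu)=0$.

\begin{theorem}[Main theorem]\label{main}
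For every integer $k\ge2$ there is an integer $N_k$ with the following property. Let $(M,g)$ be a four-dimensional globally hyperbolic spin manifold with a conformally flat chart at a point $o$, and let \eqref{DM} contain an alternating chain of length $N_k$. Then there are a smooth spacelike Cauchy hypersurface $S$ with $o\in I^+(S)$ and compactly supported constrained initial values of class $C^k$ on $S$ such that:
\begin{enumerate}
\item[i)] They have a $C^k$ solution $(\psi,A)$ on $(J^+(S)\cap J^-(o))\setminus\{o\}$.
\item[ii)] As $t\nearrow0$, the rescaled density $t^6\sum_lj_{\psi^l}(\partial_t)(t,t^2y)$ converges to a positive function of $y\in\R^3$, locally uniformly.
\item[iii)] No $C^2$ solution of \eqref{DM} on $J^+(S)$ has these initial values.
\end{enumerate}
\end{theorem}

\noindent{\bf Remark 1:} The number $N_k$ depends neither on the spacetime nor on the masses or the size of the charges. In particular, the masses may be arbitrarily large and arbitrarily close to each other. No gauge condition is imposed in iii).

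\smallskip
\noindent{\bf Remark 2:} The geometric assumption holds for Minkowski space, where $S$ can be taken to be a hyperplane, and for its compactly supported globally hyperbolic perturbations. It also holds for de Sitter space, the Einstein cylinder and all globally hyperbolic Robertson-Walker spacetimes.

\smallskip
\noindent{\bf Remark 3:} The theorem has three limitations. We do not compute $N_k$. Since $N_k$ depends on $k$, we do not obtain $C^\infty$ initial values for a fixed massive system. Finally, charges of both signs are essential to the proof, so the case of a single field remains open.

\medskip
A natural special case is that of particles accompanied by their antiparticles.

\begin{corollary}
Consider \eqref{DM} on Minkowski space with one field of charge $1$ and one field of charge $-1$ for each of $N_k$ distinct positive masses. Then there are compactly supported constrained $C^k$ initial values of total charge zero which have no global classical solution.\hfill$\Box$
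\end{corollary}

\section{Invariances of the equations and the concentrating profile}\label{s:inv}

We write spinors as pairs $(u,v)\in\C^2\oplus\C^2$. With the Pauli matrices $\sigma_j$, put $\alpha^0:=1$, $\alpha^j:=\mathrm{diag}(\sigma_j,-\sigma_j)$ and $\beta(u,v):=(v,u)$. For $A=A_0dt+\mathbf A\cdot dx$ set
\[
\D^A:=\alpha^\nu(\partial_\nu+iA_\nu),\qquad j(\psi):=|\psi|^2dt-\sum_{j=1}^3(\psi^*\alpha^j\psi)\,dx^j,\qquad\Box:=\partial_t^2-\Delta .
\]
In a conformally flat chart we multiply the spinors by $\omega^{3/2}$. By conformal covariance (see \cite[Sec.~3]{GM}), the system \eqref{DM} then becomes
\begin{equation}\label{flat}
\D^{\mu_lA}\psi^l+im_l\omega\beta\psi^l=0,\qquad d^*dA=\sum_l\mu_lj(\psi^l),
\end{equation}
where now $(d^*dA)_\nu=\Box A_\nu-\partial_\nu(\partial_tA_0-\dv\mathbf A)$. The current of each solution of the first equation is conserved.

Put $r:=|x|$ and $s:=t^2-r^2$. The inversion
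\[
\iota(t,x):=(\tau,y):=(-t/s,\;x/s)
\]
maps $\{t<-r\}$ onto $\{\tau>|y|\}$ and multiplies the Minkowski metric by $s^{-2}$. Let $Z:=-(t+\alpha\cdot x)$ and $\bar Z:=-(t-\alpha\cdot x)$, so that $Z\bar Z=s$.

\begin{lemma}\label{l:inv}
\begin{enumerate}
\item (Charge conjugation) Let $\mathcal C(u,v):=(i\sigma_2\bar v,-i\sigma_2\bar u)$. Then $j(\mathcal C\psi)=j(\psi)$, and $\mathcal C$ maps the kernel of $\D^A+im\omega\beta$ to that of $\D^{-A}+im\omega\beta$.
\item (Inversion) Let $\tilde\psi:=s^{-2}Z\,\psi\circ\iota$ and $\tilde A:=\iota^*A$. Then
\[
\D^{\tilde A}\tilde\psi=s^{-3}\bar Z\,(\D^A\psi)\circ\iota,\qquad j(\tilde\psi)=s^{-2}\iota^*j(\psi),\qquad d^*d\tilde A=s^{-2}\iota^*d^*dA .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The first statement follows from $\sigma_2\bar\sigma_j=-\sigma_j\sigma_2$. For the second, write $y^0=\tau$. From $\D^0s=-2\bar Z$ and the Clifford relations we get
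\[
\D^0(s^{-2}Z)=0,\qquad \alpha^\nu\partial_\nu y^\lambda=s^{-2}\bar Z\alpha^\lambda\bar Z .
\]
These give the first two formulas. The third is the conformal covariance of Maxwell's operator.
\end{proof}

By charge conjugation, it suffices to solve the Dirac equations with the \emph{same} potential $A$ for all fields, together with $d^*dA=\sum c_lj(\psi^l)$ for real weights $c_l$. Indeed, a field of weight $c_l>0$ yields the field $\sqrt{c_l}\,\psi^l$ of charge $1$. A field of weight $c_l<0$ yields the field $\sqrt{-c_l}\,\mathcal C\psi^l$ of charge $-1$.

For $y\in\R^3$ put $q:=1+|y|^2$ and $G:=1+i\sigma\cdot y$, so that $G^*G=q$. Define an oriented orthonormal frame $e_1,e_2,e_3$ by $G\sigma_jG^*=q\,\sigma\cdot e_j$. Since $G$ commutes with $\sigma\cdot y$, we have $y=\sum y_je_j$. The unitary matrix $W:=G^{-1}G^*=2G^{-1}-1$ has first column $(z,w)$, where
\[
z=\frac{1-|y|^2-2iy_3}{q},\qquad w=\frac{2(y_2-iy_1)}{q}.
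\]
Let $B:=\mathrm{diag}(2,-1)$, let $v_1,v_2$ be the columns of $BW$, and let $v_0:=(1,0)$. Finally set
\[
f_1:=v_1-v_0,\qquad f_2:=v_2,\qquad f_3:=v_0,\qquad (b_1,b_2,b_3):=(6,6,-48).
\]

\begin{proposition}\label{p:static}
The $\tau$-independent fields
\[
\hat A:=q^{-1}(-6\,d\tau+3\,e_3\cdot dy),\qquad \hat\varphi_a:=(q^{-3/2}Gf_a,\,0)\quad(a=1,2,3)
\]
satisfy $\D^{\hat A}\hat\varphi_a=0$ and $d^*d\hat A=\sum_ab_aj(\hat\varphi_a)$.
\end{proposition}

\begin{proof}
Let $E_j:=\frac q2e_j\cdot\nabla$. We have $-i\sigma\cdot\nabla(q^{-3/2}G)=3q^{-5/2}G$ and $(\sigma\cdot e_j)G=G\sigma_j$. Hence, for any $f$,
\[
\bigl(\sigma\cdot(-i\nabla+\hat{\mathbf A})+\hat A_0\bigr)(q^{-3/2}Gf)=q^{-5/2}G\Bigl(-2i\sum_j\sigma_jE_j+3\sigma_3-3\Bigr)f .
\]
This vanishes for $f=v_0$. Next, $E_jG=\frac i2G\sigma_jG^*$ gives $E_jW=-i\sigma_jW$. The operator in the last bracket therefore maps $BW$ to
\[
\Bigl(-2\sum_j\sigma_jB\sigma_j+(3\sigma_3-3)B\Bigr)W=\bigl(\mathrm{diag}(0,-6)+\mathrm{diag}(0,6)\bigr)W=0 .
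\]
This proves the Dirac equations.

For the current, we use $v_1v_1^*+v_2v_2^*=B^2$, $v_1=(2z,-w)$ and $\mathrm{Re}\,z=2/q-1$ to compute
\[
F:=\sum_ab_af_af_a^*=6B^2-6(v_1v_0^*+v_0v_1^*)-42v_0v_0^*=\begin{pmatrix}6-48/q&6\bar w\\6w&6\end{pmatrix}.
\]
Thus $\sum b_aj(\hat\varphi_a)=J^0d\tau-\mathbf J\cdot dy$ with
\[
J^0=\frac{\tr F}{q^2}=\frac{12}{q^2}-\frac{48}{q^3},\qquad
\mathbf J=\frac1{q^2}\sum_j\tr(\sigma_jF)e_j=\frac{24(y_2e_1-y_1e_2)-48e_3}{q^3}.
\]
As $\Delta q^{-1}=2q^{-2}-8q^{-3}$, we have $-\Delta\hat A_0=J^0$. With $\mathbf n=(0,0,1)$ one has $qe_3=(1-|y|^2)\mathbf n+2y_3y+2\mathbf n\times y$, from which $\curl(e_3/q)=4e_3/q^2$. Consequently
\[
\curl\curl\hat{\mathbf A}=12\curl(e_3/q^2)=q^{-3}(48e_3-24\,y\times e_3)=-\mathbf J ,
\]
because $y\times e_3=y_2e_1-y_1e_2$.
\end{proof}

We shall work on a cone which is wider than the light cone, with a local length scale $\rho$:
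\[
\Gamma:=\{-1\le t<0,\ r\le4|t|\},\qquad \rho:=\max(r,t^2).
\]
On $\Gamma$ we have $t^2\le\rho\le4|t|$. For a positive function $\mathsf w$, let $\Sy(\mathsf w)$ be the space of smooth vector-valued functions $u$ on $\Gamma$ with
\[
|\partial_t^i\partial_x^Iu|\le C_{i,I}\,\mathsf w\,|t|^{-i}\rho^{-|I|}\qquad\text{for all }i,I.
\]

\begin{proposition}\label{p:profile}
The fields $A^\circ:=\iota^*\hat A$ and $\varphi_a:=s^{-2}Z\hat\varphi_a\circ\iota$ extend analytically to $\R^4\setminus\{0\}$ and satisfy
\[
\D^{A^\circ}\varphi_a=0,\qquad d^*dA^\circ=\sum_ab_aj(\varphi_a),\qquad A^\circ\in\Sy(t^2\rho^{-2}),\qquad\varphi_a\in\Sy(|t|\rho^{-2}).
\]
Moreover, $|t|^3\varphi_a(t,t^2y)\to\hat\varphi_a(y)$ locally uniformly as $t\nearrow0$.
\end{proposition}

\begin{proof}
The polynomial $Q:=s^2+r^2$ vanishes only at the origin. With $\tilde G:=s+i\sigma\cdot x$ we have $W\circ\iota=(\tilde G^*)^2/Q$ and $\sigma\cdot(e_3\circ\iota)=\tilde G\sigma_3\tilde G^*/Q$, as well as
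\[
\varphi_a=Q^{-3/2}Z\,(\tilde G\,f_a\circ\iota,\,0),\qquad A^\circ=Q^{-1}\bigl(-6s^2d\tau+3(e_3\circ\iota)\cdot s^2dy\bigr).
\]
The coefficients of $s^2d\tau$ and $s^2dy$ are quadratic forms in $(t,x)$. This gives the extension. The equations hold on $\{t<-r\}$ by Lemma \ref{l:inv}, hence everywhere by analyticity.

On $\Gamma$ we have $t,x\in\Sy(|t|)$, $\tilde G\in\Sy(\rho)$, $Q\in\Sy(\rho^2)$ and $Q\ge c\rho^2$, which gives the bounds. The limit follows from the definition of $\varphi_a$.
\end{proof}

\section{Proof of the main theorem}\label{s:proof}

All fields outside the alternating chain are set to zero. Replacing $A$ by $\mu_1A$ and $\psi^l$ by $|\mu_1|\psi^l$, we may assume $\mu_l=(-1)^{l-1}$. After a dilation of the coordinates, the chart contains $\overline\Gamma$. We fix a smooth even function $\chi\colon\R\to[0,1]$ which equals $1$ on $[-1,1]$ and has support in $(-\frac32,\frac32)$.

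We first solve the Dirac equation in the potential $A^\circ$ up to errors of high order. From this we build an approximate solution of \eqref{flat}, correct it to an exact one near the vertex of $\Gamma$, and finally extend its initial values to a Cauchy hypersurface.

For $p\ge0$ and integers $j$ put
\[
\A^{p,j}:=\bigcap_{\varepsilon>0}\Sy\bigl(|t|^{p-\varepsilon}\rho^{-3/2}(\rho/|t|)^j\bigr),\qquad\A^p:=\A^{p,0}.
\]
Then $\varphi_a\in\A^0$, and $\D^{A^\circ}$ maps $\A^{p+1,j}$ to $\A^{p,j-1}$. The proof of the following lemma alternates between an elliptic and a hyperbolic problem, in the spirit of \cite{KST}.

\begin{lemma}\label{l:dirac}
For $f\in\A^p$ and any $p'\ge p$ there is $u\in\A^{p+1}$ with $\D^{A^\circ}u-f\in\A^{p'}$.
\end{lemma}

\begin{proof}
By iteration it suffices to treat $p'=p+\frac12$.

Write $\D^{\hat A}=\partial_\tau+iH$. The operator $H$ on $\R^3$ is formally self-adjoint. It differs from $-i\alpha\cdot\nabla$ by a potential whose derivatives of order $i$ are $O(\langle y\rangle^{-2-i})$, where $\langle y\rangle=q^{1/2}$. Let $H^m_\delta$ be the space of all $u$ with $\langle y\rangle^{|I|-\delta-3/2}\partial^Iu\in L^2(\R^3)$ for $|I|\le m$, and let $H_\delta:=\bigcap_mH^m_\delta$. Elements of $H_\delta$ satisfy $\partial^Iu=O(\langle y\rangle^{\delta-|I|})$.

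We use the following case of the theory of Lockhart and McOwen \cite{LM}. For $\delta\notin\mathbb Z$, the operator $H\colon H^{m+1}_\delta\to H^m_{\delta-1}$ is Fredholm, and its range is the $L^2$-annihilator of the finite-dimensional space $\mathcal K_\delta:=\ker H\cap H_{-2-\delta}$. If $\delta\ge-\frac12$, then $\mathcal K_\delta\subset H_{-3/2}\subset H_{\delta-1}$, so $\mathcal K_\delta$ is a complement of the range. We fix a bounded right inverse on the range for $m=0$. By elliptic regularity it is bounded for every $m$.

On $\{r\le|t|/2\}=\{|y|\le\tau/2\}$ we have $\tau\asymp|t|^{-1}$ and $\rho\asymp\langle y\rangle\tau^{-2}$. There, the vector fields $t\partial_t,\rho\partial_x$ and $\tau\partial_\tau,\langle y\rangle\partial_y$ define the same symbol estimates. For $\tau\ge2$, define $\hat g_0$ by
\[
\chi(4r/|t|)f=s^{-3}\bar Z\,\hat g_0\circ\iota ,
\]
and extend it by zero to all $y\in\R^3$.

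Say that a function of $(\tau,y)$ has \emph{order $e$ in $H_\delta$} if each of its derivatives $(\tau\partial_\tau)^i$ is $O(\tau^{-e+\varepsilon})$ in $H^m_\delta$, for all $m$ and all $\varepsilon>0$. Then $\hat g_0$ has order $p+2$ in $H_{-3/2}$. Suppose that $\hat g_j$ has order $p+2+j$ in $H_{j-3/2}$. Taking $\delta=j-\frac12$, we decompose
\[
\hat g_j=iH\hat v_j+\hat k_j,\qquad \hat k_j(\tau)\in\mathcal K_\delta ,
\]
where $\hat v_j$ and $\hat k_j$ have order $p+2+j$ in $H_{j-1/2}$ and $H_{-3/2}$, respectively. Put
\[
\hat u_j:=\hat v_j-\int_\tau^\infty\hat k_j\,d\tau',\qquad\hat g_{j+1}:=-\partial_\tau\hat v_j .
\]
Then $\D^{\hat A}\hat u_j=\hat g_j-\hat g_{j+1}$, and $\hat g_{j+1}$ has the order needed to continue.

Now transform back by Lemma \ref{l:inv}. On $\{r\le|t|/2,\ \tau\ge2\}$, the function $u_j:=s^{-2}Z\hat u_j\circ\iota$ satisfies the estimates of $\A^{p+1,j}$, and $s^{-3}\bar Z\hat g_j\circ\iota$ satisfies those of $\A^{p,j}$. We form the Borel sum
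\[
u':=\sum_j\chi(R_j\langle y\rangle/\tau)\,u_j ,
\]
extended by zero to $\Gamma$. Here $R_j\ge4$ increases so fast that the $j$th term is at most $2^{-j}$ in the seminorms of $\A^{p+1,j-1}$ with at most $j$ derivatives and $\varepsilon=1/(j+1)$. Then $u'\in\A^{p+1}$, and $f':=f-\D^{A^\circ}u'$ lies in $\A^{p,j}$ for every $j$. Hence, for all space-time multi-indices $I$ and all $\varepsilon>0$,
\[
|\partial^If'|\le C|t|^{p-3/2-\varepsilon-|I|}.
\]

Next solve $\D^0v=f'$ on $\Gamma$ with $v=0$ at $t=-1$. The lateral boundary of $\Gamma$ is spacelike and contributes with a favourable sign to the $L^2$ estimate. Applying that estimate to $\partial^Iv$, and then Sobolev's inequality on the balls $\{r\le4|t|\}$, we obtain
\begin{equation}\label{outer}
|\partial^Iv|\le C|t|^{p-1/2-\varepsilon-|I|}
\end{equation}
for $|I|\ge p+1$ and all small $\varepsilon>0$.

We now descend in $|I|$. As long as the exponent in \eqref{outer} is negative, the estimate follows from that for $|I|+1$ by integration from $t=-1$ along rays through the vertex. Once the exponent is positive, $\partial^Iv$ has a limit at the vertex. We remove that limit by subtracting a monomial of degree $|I|$, and integrate from the vertex instead. Thus there is a polynomial $P$ of degree less than $p-\frac12$ such that $u'':=v-P$ satisfies \eqref{outer} for all $I$. The polynomial $\D^0P=f'-\D^0u''$ has degree less than $p-\frac32$ and is $O(|t|^{p-3/2-\varepsilon})$, so it vanishes.

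Therefore $u:=u'+u''\in\A^{p+1}$, and
\[
\D^{A^\circ}u-f=i\alpha^\nu A^\circ_\nu u''\in\bigcap_{\varepsilon>0}\Sy(|t|^{p+3/2-\varepsilon}\rho^{-2})\subset\A^{p+1/2},
\]
because $\rho^{-1/2}\le|t|^{-1}$.
\end{proof}

\noindent{\bf The approximate solution.} Let $n$ be an even integer, to be fixed below in terms of $k$ alone, and let $N_k:=3n+2$. Consider the three blocks of indices
\[
L_1:=\{1,\ldots,n\},\qquad L_2:=\{n+1,\ldots,2n\},\qquad L_3:=\{2n+2,\ldots,3n+1\}.
\]
The two remaining fields, with indices $2n+1$ and $3n+2$, have charges $1$ and $-1$. They are zero until the last step of the proof. For $l\in L_a$ put
\[
\gamma_l:=\prod_{l'\in L_a\setminus\{l\}}\frac{m_{l'}}{m_{l'}-m_l},\qquad c_l:=b_a\gamma_l .
\]
In each block the $\gamma_l$ alternate in sign, starting with a positive one. So $c_l$ has the sign of $\mu_l$. Lagrange interpolation at $0$ gives the Pauli-Villars relations
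\begin{equation}\label{PV}
\sum_{l\in L_a}\gamma_l=1,\qquad\sum_{l\in L_a}\gamma_lm_l^j=0\quad(1\le j<n).
\end{equation}

Starting from $\varphi_{a,0}:=\varphi_a$, Lemma \ref{l:dirac} provides $\varphi_{a,j}\in\A^j$ for $1\le j\le n$ with $\D^{A^\circ}\varphi_{a,j}+i\omega\beta\varphi_{a,j-1}\in\A^n$. For $l\in L_a$ define
\[
\Psi^l:=\sum_{j=0}^nm_l^j\varphi_{a,j},\qquad \mathcal E^l:=(\D^{A^\circ}+im_l\omega\beta)\Psi^l,\qquad \mathcal E^0:=\sum_lc_lj(\Psi^l)-d^*dA^\circ .
\]
Then $\Psi^l-\varphi_a\in\A^1$ and $\mathcal E^l\in\A^n$. The current $j(\Psi^l)$ is a polynomial in $m_l$ whose coefficients depend only on the block, and the coefficient of $m_l^j$ lies in $\Sy(|t|^{j-\varepsilon}\rho^{-3})$. By \eqref{PV} and Proposition \ref{p:profile}, only the powers $j\ge n$ contribute to $\mathcal E^0$. Since $|t|\le\rho^{1/2}$, we conclude that
\begin{equation}\label{errors}
\mathcal E^0,\ \mathcal E^l\in\Sy(|t|\rho^{n/2-4}).
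\end{equation}

\medskip
\noindent{\bf The equations for the correction.} To keep track of the gauge we use Hertz potentials. For $J=J^0dt-\mathbf J\cdot dx$ define $hJ:=(\mathbf P,\mathbf M)$ by
\begin{equation}\label{h}
\mathbf P(t,x):=x\int_0^1\theta^2J^0(t,\theta x)\,d\theta,\qquad\mathbf M(t,x):=\int_0^1\theta\,\mathbf J(t,\theta x)\times x\,d\theta .
\end{equation}
The operator $h$ commutes with functions of $t$, and $hJ$ on a ball $\{t=t_0,\ r\le r_0\}$ depends only on $J$ on that ball.

We always have $\dv\mathbf P=J^0$. If $J$ is conserved, then $\mathbf J+\partial_t\mathbf P$ is divergence-free. As $\partial_t\mathbf P$ is parallel to $x$, the Poincar\'e formula then gives $\curl\mathbf M=\mathbf J+\partial_t\mathbf P$. For a pair $\Pi=(\Pi_e,\Pi_m)$ of vector fields, put
\[
A':=(\dv\Pi_e)\,dt+(\partial_t\Pi_e-\curl\Pi_m)\cdot dx .
\]
This one-form satisfies the Lorenz condition identically. Hence
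\begin{equation}\label{hertz}
\Box\Pi=hJ\ \text{ with $J$ conserved}\qquad\Longrightarrow\qquad d^*dA'=J .
\end{equation}

We look for $A=A^\circ+A'$ and $\psi^l=\Psi^l+\xi^l$, where $\xi^l:=(\partial_t-\alpha\cdot\nabla)\zeta^l$, so that $\D^0\xi^l=\Box\zeta^l$. Write $j(\cdot,\cdot)$ for the real symmetric polarization of $j$, and let $a$ always denote the block of $l$. We require
\begin{equation}\label{system}
\Box\zeta^l+i\alpha^\nu A^\circ_\nu\xi^l+i\alpha^\nu A'_\nu\varphi_a=F^l,\qquad
\Box\Pi-h\Bigl(2\sum_lc_lj(\varphi_a,\xi^l)\Bigr)=hF^0,
\end{equation}
where
\begin{align*}
F^l&:=-\mathcal E^l-im_l\omega\beta\xi^l-i\alpha^\nu A'_\nu(\Psi^l-\varphi_a+\xi^l),\\
F^0&:=\mathcal E^0+\sum_lc_l\bigl(2j(\Psi^l-\varphi_a,\xi^l)+j(\xi^l)\bigr).
\end{align*}
The first equation of \eqref{system} says that $(\D^A+im_l\omega\beta)\psi^l=0$. It implies that $J:=\sum c_lj(\psi^l)-d^*dA^\circ$ is conserved. The second equation says that $\Box\Pi=hJ$. By \eqref{hertz}, the two together give $d^*dA=\sum c_lj(\psi^l)$.

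Let $X^m_K$ be the space of functions on the slab $(-1,0)\times\R^3$ with norm
\[
\|u\|_{m,K}^2:=\sum_{|I|\le m}\int\bigl|\rho^{|I|-K-2}\partial_{t,x}^Iu\bigr|^2dt\,dx ,
\]
and put
\[
\X_K:=X^{m+1}_K\times X^{m+1}_{K+1/2},\qquad\Y_K:=X^m_{K-2}\times X^m_{K-3/2}.
\]
In both products, the first factor refers to the spinor variables and the second to $\Pi$.

For any weight $\mathsf w$ which is nonincreasing in $r$, we have $\|\mathsf w\,u(t,\theta x)\|_{L^2}\le\theta^{-3/2}\|\mathsf wu\|_{L^2}$ for $0<\theta\le1$. Differentiating \eqref{h} and using Minkowski's inequality, we get
\begin{equation}\label{hbound}
\|hJ\|_{m,K+1}\le C_m\|J\|_{m,K}\qquad(K\ge m).
\end{equation}
For $0<T<\frac1{32}$ put
\[
\Gamma_T:=\{-T\le t<0,\ r\le2|t|\},\qquad\vartheta_T:=\chi\Bigl(\frac r{2|t|}\Bigr)\chi\Bigl(\frac tT\Bigr).
\]
The functions $\vartheta_T$ are supported in $\Gamma$, equal $1$ on $\Gamma_T$, and are bounded in $\Sy(1)$ uniformly in $T$.

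\medskip
\noindent{\bf The choice of $K$ and $n$.} Let $m:=k+4$. Theorem \ref{t:inverse} of the appendix gives a right inverse for the left-hand side of \eqref{system} once $K$ is large. We must make sure that the required $K$ does not depend on $n$ or on the weights $c_l$, since $n$ will be chosen after $K$. We therefore apply the theorem only to two fixed operators:
\begin{itemize}
\item $\cL_1$, the left-hand side of \eqref{system} with one field in each block and weights $b_a$;
\item $\cL_2:=\Box+i\alpha^\nu A^\circ_\nu(\partial_t-\alpha\cdot\nabla)$.
\end{itemize}
Both satisfy its hypotheses by Proposition \ref{p:profile}. We obtain numbers $K\ge m+3$ and $T_0>0$, depending only on $k$, and bounded right inverses $\mathcal R_1,\mathcal R_2$ on $\Gamma_{T_0}$.

Given right-hand sides $((f^l)_l,f^0)\in\Y_K$, put $\bar f_a:=\sum_{l\in L_a}\gamma_lf^l$ and
\[
((\bar\zeta_a)_a,\Pi):=\mathcal R_1((\bar f_a)_a,f^0),\qquad\zeta^l:=\bar\zeta_a+\mathcal R_2(f^l-\bar f_a).
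\]
Since $\sum_{l\in L_a}\gamma_l=1$, we have $\sum_{l\in L_a}\gamma_l\zeta^l=\bar\zeta_a$. So these formulas define a bounded right inverse $\mathcal R\colon\Y_K\to\X_K$ of the left-hand side of \eqref{system} on $\Gamma_{T_0}$. Its norm depends on $n$ and on the masses, but $K$ does not. We now fix an even integer $n\ge2K+10$.

\medskip
\noindent{\bf The fixed point.} For $T\le T_0$ consider the map
\[
U=((\zeta^l)_l,\Pi)\longmapsto\mathcal R\bigl((\vartheta_TF^l)_l,\ h(\vartheta_TF^0)\bigr)
\]
on the closed unit ball of $\X_K$. We have $\xi^l\in X^m_{K-1}$ and $A'\in X^m_{K-1/2}$. By \eqref{hbound}, we have to estimate $\vartheta_TF^l$ in $X^m_{K-2}$ and $\vartheta_TF^0$ in $X^m_{K-5/2}$. On the support of $\vartheta_T$, both $|t|$ and $\rho$ are $O(T)$.

The terms independent of $U$ have norm $O(T)$ by \eqref{errors}. The terms linear in $U$ have operator norm $O(T^{1/2})$, because $\omega\in\Sy(1)$ and $\Psi^l-\varphi_a\in\Sy(|t|^{1/2}\rho^{-3/2})$. For the quadratic terms, cover the support of $\vartheta_T$ with bounded overlap by cubes whose sides are a small multiple of $\rho$. Rescaling each cube to unit size and using that $H^m$ is an algebra, we find
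\[
\|\vartheta_Tuv\|_{m,K_1+K_2}\le C\|u\|_{m,K_1}\|v\|_{m,K_2}.
\]
The resulting exponents $2K-\frac32$ and $2K-2$ exceed the required ones by more than $1$. So the quadratic terms come from bilinear maps of norm $O(T)$.

For small $T$ the map is therefore a contraction of the unit ball. Its fixed point solves \eqref{system} on $\Gamma_T$. By Sobolev's inequality on the same cubes, $\xi^l$ and $A'$ are of class $C^{k+1}$, and $\xi^l=O(\rho^{K-1})$ on $\Gamma_T$.

Multiply $\psi^l$ by $|c_l|^{1/2}$, and apply $\mathcal C$ if $c_l<0$. As $c_l$ has the sign of $\mu_l$, this produces a $C^{k+1}$ solution of \eqref{flat} on $\Gamma_T$, again denoted by $(\psi,A)$. By Proposition \ref{p:profile} and the bounds on $\Psi^l-\varphi_a$ and $\xi^l$,
\begin{equation}\label{limit}
t^6\sum_l|\psi^l(t,t^2y)|^2\longrightarrow\sum_{a=1}^3\sum_{l\in L_a}|c_l|\,|\hat\varphi_a(y)|^2
\end{equation}
locally uniformly. The limit is positive since $|\hat\varphi_3|=1/q$.

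\medskip
\noindent{\bf The initial values.} As $M$ is strongly causal, $o$ has a causally convex neighbourhood inside the chart. Decrease $T$ so that this neighbourhood contains $\overline{\Gamma_T}$. Then the spacelike disc $\{t=-T,\ r\le2T\}$ is acausal in $M$. By a theorem of Bernal and S\'anchez \cite{BS}, every compact spacelike acausal hypersurface with boundary in a globally hyperbolic spacetime lies in a smooth spacelike Cauchy hypersurface. Let $S$ be one containing the disc. Then $J^+(S)\cap J^-(o)=\{r\le-t\le T\}$.

On the disc, $E=\partial_t\mathbf A-\nabla A_0$ satisfies $\dv E=J^0:=\sum\mu_l|\psi^l|^2$. Multiply $\psi^l$, $\mathbf A$ and $E$ by $\chi_0:=\chi(\frac{4r}{5T})$. The constraint then fails by
\[
\delta:=\dv(\chi_0E)-\chi_0^2J^0=\nabla\chi_0\cdot E+(\chi_0-\chi_0^2)J^0,
\]
a $C^k$ function with compact support in the shell $\{T<r<2T\}$. Choose a smooth function $\chi_1$ with compact support in this shell and equal to $1$ on the support of $\delta$. Give the two remaining fields, of charges $1$ and $-1$, the initial values $\frac12(\chi_1+\delta)e$ and $\frac12(\chi_1-\delta)e$, where $e$ is a constant unit spinor. Their joint charge density is $\chi_1\delta=\delta$.

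Undoing the conformal rescaling and extending by zero, we obtain compactly supported constrained $C^k$ initial values on $S$. On $\{r\le T\}$ they are those of $(\psi,A)$. Together with \eqref{limit}, this proves i) and ii).

Finally, suppose that a $C^2$ solution on $J^+(S)$ has these initial values. On the punctured cone, bring both solutions into the gauge $A_0=0$ by means of the gauge functions $-\int_{-T}^tA_0\,dt'$. In this gauge, $(\psi,\mathbf A,E,\curl\mathbf A)$ is a $C^1$ solution of a semilinear symmetric hyperbolic system whose propagation speeds are at most $1$. The energy estimate on truncated cones shows that the two solutions agree. This contradicts \eqref{limit}, since the gauge-invariant function $\sum|\psi^l|^2$ of the supposed solution is bounded near $o$. Thus iii) holds.\hfill$\Box$

\section{Appendix: A right inverse for wave operators with concentrating coefficients}

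We keep the notation $\rho,\Sy,h,\X_K,\Y_K,\Gamma_T,\vartheta_T,\chi$. All functions take values in finite-dimensional real vector spaces, and $\partial$ denotes the space-time gradient.

\begin{theorem}\label{t:inverse}
Let $m\ge1$, let $V_1\in\Sy(t^2\rho^{-2})$ and $V_2,V_3\in\Sy(|t|\rho^{-2})$ be matrix-valued, and put
\[
\cL(\zeta,\Pi):=\Box(\zeta,\Pi)+\mathcal V(\zeta,\Pi),\qquad\mathcal V(\zeta,\Pi):=\bigl(V_1\partial\zeta+V_2\partial\Pi,\ h(V_3\partial\zeta)\bigr).
\]
For every sufficiently large $K\in\frac14+\frac12\mathbb Z$ there are $T>0$ and a bounded linear map $\mathcal R\colon\Y_K\to\X_K$ such that $\cL\mathcal Rf=f$ on $\Gamma_T$ for all $f\in\Y_K$.
\end{theorem}

The coefficients are large only in a tube $\{r\lesssim t^2\}$. We solve inside the tube at the price of an error further out, and the weight $\rho^{-K}$ makes that error small. There are five steps:
\begin{enumerate}
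\item Invert $\Box$ with the weight $r^{-K}$, uniformly in $K$.
\item Absorb the part of $\mathcal V$ outside the tube.
\item Invert $\Box$ with a Gaussian weight.
\item Absorb arbitrary bounded coefficients on a cylinder.
\item Apply this to dyadic pieces of the tube and sum.
\end{enumerate}
Steps 1 and 3 start from classical identities, of Carleman type with power weights (cf.\ \cite[Sec.~14.7]{Ho}) and of Tr\`eves type with Gaussian weights \cite{Tr}. We prove the versions that we need.

We replace $V_i$ by $\vartheta_TV_i$, extended by zero; this does not change $\cL$ on $\Gamma_T$. Constants called $C$ are independent of $K$ and $T$. Constants called $C_K$ are independent of $T$.

\medskip
\noindent{\bf Step 1}: On $\R^4\setminus\{r=0\}$ we use the norms
\[
|u|_{m,K'}^2:=\sum_{|I|\le m}K^{-2|I|}\int\bigl|r^{|I|-K'-2}\partial^Iu\bigr|^2dt\,dx .
\]

\noindent{\bf Claim 1}: {\em For large $K$ and $K'\in\{K,K+\frac12\}$, the operator $\Box$ has a linear right inverse $f\mapsto u$ with $K|u|_{m+1,K'}\le C|f|_{m,K'-2}$.}

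\begin{proof}
Take the Fourier transform in $t$, with dual variable $\sigma$, and expand in spherical harmonics of degree $\ell$. In this proof put $s:=\log r$, $\nu:=\ell+\frac12$ and $\kappa:=K'+1$, so that $|\kappa-\nu|\ge\frac14$. Writing a component of $u$ as $r^{-1/2}w(s)$, we have to solve
\[
Pw:=w''+(\sigma^2r^2-\nu^2)w=b,
\]
where $b$ is $-r^{5/2}$ times the corresponding component of $f$.

Let $\Lambda:=(1+\kappa^{-2}(\nu^2+\sigma^2r^2))^{1/2}$, and let $\|\cdot\|$ be the norm of $L^2(ds)$. The vector fields $r\partial_t,r\partial_x$ span the same module over $C^\infty(S^2)$ as $r\partial_t$, $r\partial_r$ and the rotations. Hence $|u|^2_{m,K'}$ is equivalent, uniformly in $K$, to
\[
\sum_{i\le m}\|e^{-\kappa s}\Lambda^{m-i}(\kappa^{-1}\partial_s)^iw\|^2,
\]
summed over the harmonics and integrated in $\sigma$. The same expression with $b$ in place of $w$ represents $|f|^2_{m,K'-2}$.

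For $v\in C_c^\infty(\R)$ we have $e^{\kappa s}Pe^{-\kappa s}v=P_0v-2\kappa v'$, where $P_0:=\partial_s^2+\kappa^2-\nu^2+\sigma^2r^2$. Integration by parts gives
\[
\mathsf e^2:=\|e^{\kappa s}Pe^{-\kappa s}v\|^2=\|P_0v\|^2+4\kappa^2\|v'\|^2+4\kappa\|\sigma rv\|^2 .
\]
Pairing $P_0v$ with $v$, we deduce $|\kappa^2-\nu^2|\,\|v\|^2\le\mathsf e\|v\|+\mathsf e^2/\kappa$. Since $|\kappa-\nu|\ge\frac14$, and therefore also $\kappa|\kappa-\nu|\ge c(\kappa+\nu)$, it follows that
\begin{equation}\label{carleman}
(\kappa+\nu)\|v\|+\kappa\|v'\|+\kappa^{1/2}\|\sigma rv\|\le C\mathsf e .
\end{equation}

The function $\phi:=(m+1)\log\Lambda$ satisfies $|\phi'|\le C\min(1,|\sigma|r/\kappa)$ and $|\phi''|\le C$. A further conjugation by $e^{\phi}$ changes $e^{\kappa s}Pe^{-\kappa s}v$ by
\[
2\phi'v'-2\kappa\phi'v+(\phi'^2+\phi'')v .
\]
By \eqref{carleman}, this has norm at most $C\kappa^{-1/2}\mathsf e$, so it can be absorbed for large $\kappa$. In terms of $z:=e^{-\kappa s}\Lambda^{m+1}v$ we obtain
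\[
\kappa\|e^{\kappa s}\Lambda^{-m}z\|\le C\|e^{\kappa s}\Lambda^{-m-1}Pz\|\qquad\text{for all }z\in C_c^\infty(\R).
\]
As $P$ is formally self-adjoint, the Riesz representation theorem gives a solution of $Pw=b$ with
\[
\kappa\|e^{-\kappa s}\Lambda^{m+1}w\|\le C\|e^{-\kappa s}\Lambda^mb\| .
\]
We apply that theorem after integrating in $\sigma$ and take the solution of least norm, so that $w$ is measurable in $\sigma$ and linear in $b$.

The equation now bounds $\kappa\|e^{-\kappa s}\Lambda^{m-1}\kappa^{-2}w''\|$ by the same right-hand side. The bound for $w'$ follows by interpolation on intervals of length $(\kappa\Lambda)^{-1}$, on which the weights vary by bounded factors. The derivatives of orders $3,\ldots,m+1$ are estimated inductively by differentiating the equation.
\end{proof}

\noindent{\bf Step 2}: For $R\ge1$ write $V_i=V_i^{\rm in}+V_i^{\rm out}$ with $V_i^{\rm in}:=\chi(\frac r{Rt^2})V_i$, and split $\mathcal V$ accordingly. For a triple $g=(g_1,g_2,g_3)$ put $[g]:=(g_1,\,g_2+hg_3)$, and let $\|g\|_K$ be its norm in $X^m_{K-2}\times X^m_{K-3/2}\times X^m_{K-5/2}$.

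\smallskip
\noindent{\bf Claim 2}: {\em There is an $R$, independent of $K$ and $T$, with the following property. For large $K$ and $f\in\Y_K$ there are $U^{\rm out}$ and $g$, linear in $f$, such that $g$ is supported in $\{r\le2Rt^2,\ |t|\le2T\}$ and
\[
\vartheta_Tf-\cL U^{\rm out}=[g],\qquad\|U^{\rm out}\|_{\X_K}+\|g\|_K\le CK^m\|f\|_{\Y_K}.
\]}

\begin{proof}
On the support of $V_i^{\rm out}$ we have $\rho=r\ge Rt^2$. Therefore
\[
|\partial^IV_1^{\rm out}|\le CR^{-1}r^{-1-|I|},\qquad|\partial^IV_{2}^{\rm out}|+|\partial^IV_{3}^{\rm out}|\le CR^{-1/2}r^{-3/2-|I|},
\]
with $C$ independent of $R$. Moreover $|\partial u|_{m,K'-1}\le CK|u|_{m+1,K'}$, and \eqref{hbound} holds for the norms of Step 1 with the same proof. So $\mathcal V^{\rm out}$, composed with the right inverse of Claim 1, has norm at most $CR^{-1/2}$. We fix $R$ so that this is at most $\frac12$. A Neumann series then gives a right inverse of $\Box+\mathcal V^{\rm out}$ with the bounds of Claim 1.

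Apply it to $(1-\chi(r/t^2))\vartheta_Tf$, which is supported where $\rho=r$, and call the result $U^{\rm out}$. Since $U^{\rm out}$ vanishes to high order on the axis in the $L^2$ sense, cutting off near the axis shows that it is locally in $H^{m+1}$ and solves the equation there too. From $r\le\rho$ we get the bound on $\|U^{\rm out}\|_{\X_K}$. Finally,
\[
\vartheta_Tf-\cL U^{\rm out}=\chi(r/t^2)\vartheta_Tf-\mathcal V^{\rm in}U^{\rm out}
\]
has the form $[g]$, with the stated support and bound.
\end{proof}

\noindent{\bf Step 3}: For $0<\varepsilon\le1$ put
\[
\|u\|_{(m,\varepsilon)}^2:=\sum_{|I|\le m}\int_{\R^4}|(\varepsilon\partial)^Iu|^2e^{-r^2/(2\varepsilon^2)}dt\,dx .
\]

\noindent{\bf Claim 3}: {\em The operator $\Box$ has a linear right inverse $f\mapsto u$ with $\|u\|_{(m+1,\varepsilon)}\le C\varepsilon^2\|f\|_{(m,\varepsilon)}$, where $C$ is independent of $\varepsilon$.}

\begin{proof}
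By scaling we may take $\varepsilon=1$. After a Fourier transform in $t$, we have to invert $P:=\Delta+\sigma^2$ in $L^2(e^{-r^2/2}d\sigma\,dx)$. In this space $\partial_j^*=x_j-\partial_j$ and $[\partial_i,\partial_j^*]=\delta_{ij}$. The operator $\mathcal N:=\sum\partial_j^*\partial_j$ multiplies each Hermite polynomial by its degree. For fixed $b\ge1$ put $\Lambda:=(\mathcal N+\sigma^2+b)^{1/2}$. Expansion in Hermite polynomials shows that $\|\Lambda^mu\|$ is equivalent to $\|u\|_{(m,1)}$.

Let $v$ be a polynomial in $x$ with coefficients in $C_c^\infty(\R_\sigma)$. Since $[P,P^*]=4\mathcal N+6$, we have
\[
\|(\mathcal N+1)^{1/2}v\|\le\|P^*v\| .
\]
The identity $\|\sigma v\|^2=\langle P^*v,v\rangle-\sum_j\langle\partial_j^*v,\partial_jv\rangle$ then gives $\|\sigma v\|\le C\|P^*v\|$. Hence $\|\Lambda v\|\le Cb^{1/2}\|P^*v\|$.

As $\Delta^*$ raises the Hermite degree by $2$,
\[
\Lambda^{-m-1}P^*\Lambda^{m+1}v-P^*v=\Delta^*\Bigl(\bigl(1+2\Lambda^{-2}\bigr)^{-(m+1)/2}-1\Bigr)v .
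\]
The norm of the right-hand side is at most $C\|(\mathcal N+1)\Lambda^{-2}v\|\le Cb^{-1/2}\|P^*v\|$, with $C$ independent of $b$. We fix $b$ so large that this can be absorbed. With $z:=\Lambda^{m+1}v$ we obtain
\[
\|\Lambda^{-m}z\|\le C\|\Lambda^{-m-1}P^*z\| .
\]
The Riesz representation theorem now gives $u$, linear in $f$, with $Pu=-f$ and $\|\Lambda^{m+1}u\|\le C\|\Lambda^mf\|$.
\end{proof}

\noindent{\bf Step 4}: Let $\mathcal Z_L:=\R\times\{r<L\}$.

\smallskip
\noindent{\bf Claim 4}: {\em Let $\cL'$ have the same form as $\cL$, with coefficients bounded in $C^m(\overline{\mathcal Z_L})$. Then $\cL'$ has a linear right inverse $H^m(\mathcal Z_L)\to H^{m+1}(\mathcal Z_L)$ whose norm depends only on $m$, on $L$ and on the bound for the coefficients.}

\begin{proof}
Extend the coefficients and the source to $\R^4$ with support in $\mathcal Z_{2L}$, and replace $h$ by $\chi(r/L)h$. Multiplication by the coefficients is bounded for $\|\cdot\|_{(m,\varepsilon)}$, uniformly in $\varepsilon\le1$. The same holds for $\chi(r/L)h$, by the argument for \eqref{hbound}, since the Gaussian is decreasing in $r$. The right inverse of Claim 3 satisfies $\|\partial u\|_{(m,\varepsilon)}\le C\varepsilon\|f\|_{(m,\varepsilon)}$. So for a small fixed $\varepsilon$, a Neumann series absorbs the first-order terms. Restriction to $\mathcal Z_L$ proves the claim.
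\end{proof}

\noindent{\bf Step 5}: It remains to remove the error $[g]$ of Claim 2.

\smallskip
\noindent{\bf Claim 5}: {\em For $g$ supported in $\{r\le2Rt^2,\ |t|\le2T\}$ there is $U^{\rm in}$, linear in $g$, with
\[
\|U^{\rm in}\|_{\X_K}\le C_K\|g\|_K,\qquad\|[g]-\cL U^{\rm in}\|_{\Y_K}\le(C2^{-K}+C_KT)\|g\|_K .
\]}

\begin{proof}
Put $t_i:=2^{-i}$. Take a partition of unity $\eta_i(t)=\eta(t/t_i)$ with $\eta_i$ supported in $\{t_i/2\le|t|\le2t_i\}$. Take also functions $\tilde\eta_i(t)=\tilde\eta(t/t_i)$ which equal $1$ on these sets and are supported in $\{t_i/4\le|t|\le4t_i\}$. Only indices with $t_i\le4T$ matter, and $\sum_i\|\eta_ig\|_K^2\le C\|g\|_K^2$.

Fix $i$ and let $\lambda:=t_i^2$. Then $\eta_ig$ is supported in $\{\rho\le8R\lambda\}$. Under the substitution
\[
(t,x)=\lambda(t',x'),\qquad\zeta=\zeta',\qquad\Pi=\lambda^{1/2}\Pi',
\]
and after multiplying its two components by $\lambda^2$ and $\lambda^{3/2}$, the operator $\cL$ keeps its form, with coefficients $\lambda V_1$, $\lambda^{3/2}V_2$ and $\lambda^{3/2}V_3$. On $\{t_i/8\le|t|\le8t_i\}$ these are bounded in $C^m$ with respect to $(t',x')$, uniformly in $i$ and $T$. We cut them off in time without changing them on the support of $\tilde\eta_i$, and apply Claim 4 with $L=32R$. In the original variables we obtain $U_i'$ with
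\[
\cL U_i'=[\eta_ig]\qquad\text{on }\ \mathrm{supp}\,\tilde\eta_i\times\{r<32R\lambda\}.
\]
On this set $\rho\asymp\lambda$. So the norms of $\X_K$, of $\Y_K$ and $\|\cdot\|_K$ are equivalent there to $\lambda^{-K}$ times the rescaled Sobolev norms, with constants $C_K$.

Let $\chi_i:=\chi(\frac r{16R\lambda})$ and $U_i:=\tilde\eta_i\chi_iU_i'$. Then $\|U_i\|_{\X_K}\le C_K\|\eta_ig\|_K$. We have $[\eta_ig]-\cL U_i=e_i'+e_i''$, where
\[
e_i':=\tilde\eta_i\bigl([\eta_ig]-\cL(\chi_iU_i')\bigr),\qquad e_i'':=(\tilde\eta_i\cL-\cL\tilde\eta_i)(\chi_iU_i').
\]
Every term of $e_i''$ contains a derivative of $\tilde\eta_i$, and in the rescaled variables these derivatives are $O(\lambda/t_i)=O(T)$. With \eqref{hbound} we get
\[
\|e_i''\|_{\Y_K}\le C_KT\|\eta_ig\|_K .
\]

For $e_i'$ we first use the fixed exponent $K_0:=m+3$, which gives $\|e_i'\|_{\Y_{K_0}}\le C\|\eta_ig\|_{K_0}$. Now $e_i'$ vanishes on $\{r\le16R\lambda\}$, because $\chi_i=1$ there and $h$ only involves smaller radii. Comparing the weights on the supports of $e_i'$ and $\eta_ig$, we find
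\[
\|e_i'\|_{\Y_K}\le(16R\lambda)^{K_0-K}\,C\,(8R\lambda)^{K-K_0}\|\eta_ig\|_K\le C2^{-K}\|\eta_ig\|_K .
\]
The time supports have bounded overlap, so $U^{\rm in}:=\sum_iU_i$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:inverse}]
Put $\mathcal R_0f:=U^{\rm out}+U^{\rm in}$ and $\mathcal Qf:=\vartheta_Tf-\cL\mathcal R_0f$. By Claims 2 and 5, $\mathcal R_0\colon\Y_K\to\X_K$ is bounded, and
\[
\|\mathcal Q\|_{\Y_K\to\Y_K}\le CK^m2^{-K}+C_KT .
\]
For every large $K$ we can therefore choose $T$ with $\|\mathcal Q\|\le\frac12$. On $\Gamma_T$ we have $\cL\mathcal R_0f=(1-\mathcal Q)f$. Hence $\mathcal R:=\mathcal R_0(1-\mathcal Q)^{-1}$ is the desired right inverse.
\end{proof}

\end{document}
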